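\documentclass[12pt, onecolumn, draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Cr}{C_{\mathrm{r}}}
\newcommand{\Ct}{C_{\mathrm{type}}}
\newcommand{\Ca}{C_{\mathrm{add}}}

\begin{document}

\title{Limits of Type-Based Decoding for Arbitrarily Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacities of memoryless and compound channels are attained by scoring each codeword according to its joint type with the channel output. For deterministic codes over an arbitrarily varying channel (AVC), such decoding rules are known to attain the average-error capacity in several classes of channels. This paper shows that they do not attain it in general. We construct an AVC with three inputs, two outputs and positive capacity on which every code with at least two codewords, under every type-based rule, has error probability above an absolute constant. This covers maximum mutual information decoding and all additive metrics. With larger alphabets, the capacity of such a channel can be arbitrarily large. For additive metrics that may differ between finitely many segments of the block, a single-letter test decides, up to an arbitrarily small enlargement of the jammer's options, whether they attain the full capacity or no positive rate. Finally, metrics on blocks of $k$ letters attain the capacity of every AVC for some finite $k$, but $k$ cannot be bounded in terms of the alphabet sizes.
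\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background and Motivation}

Most decoders in information theory judge each codeword on its own. Given the received word $y$, they return
\begin{equation}
\label{eqn:alpha}
\widehat{m} = \arg\max_m \; \alpha\big(\text{joint type of } x(m) \text{ and } y\big)
\end{equation}
for some score function $\alpha$ \cite{ck81}. Maximum likelihood decoding of a memoryless channel has this form. So do minimum distance decoding, typicality decoding, and maximum mutual information (MMI) decoding, which attains the capacity of every finite-alphabet compound channel \cite{ckbook}.

In an arbitrarily varying channel (AVC), a jammer who knows the code but not the message selects the channel state at each time. When the encoder and decoder share randomness, the capacity $\Cr$ was found in \cite{bbt60}, and it is attained with an additive metric \cite{stiglitz66}. For deterministic codes and average error probability, Ahlswede \cite{ahlswede78} proved that the capacity $C$ is either zero or $\Cr$. Csisz\'ar and Narayan \cite{cn88} proved that it is zero exactly when the channel is symmetrizable. Their decoder is not of the form (\ref{eqn:alpha}). It tests each candidate against its rivals, using the joint type of two codewords, the output and a hypothetical state sequence.

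Whether this complication is needed has been studied for particular classes of channels. Sufficient conditions for typicality, MMI and minimum distance decoding to attain capacity are given in \cite{ds75, cn89}. In \cite{cn95}, an additive metric is shown to attain the capacity of a class of deterministic AVCs. To our knowledge, the general question has remained open:
\begin{quote}
Can the capacity of every AVC be attained by a rule of the form (\ref{eqn:alpha}), for a suitable choice of the code and the score?
\end{quote}
We answer it in the negative. The difficulty is that the converse must hold for all codes and all scores at once. The code need not resemble a random code, and the score may be discontinuous and may depend on the code.

\subsection{Type-Based and Additive Decoding Rules}

We allow a little more than (\ref{eqn:alpha}). The block may be divided into a fixed number of segments, with a separate joint type for each. Let $\Ct$ be the supremum of the rates achievable with such rules, and let $\Ca$ be the supremum when the score is a sum of per-letter metrics. Then
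\begin{equation}
\Ca \leq \Ct \leq C \leq \Cr .
\end{equation}
Our results are as follows.

\begin{itemize}
\item General type-based rules: there is an AVC with three inputs and two outputs for which $C > 0$ and $\Ct = 0$. The error probability is bounded below by a constant for every code with at least two codewords. With $q+1$ inputs and $q$ outputs, we can have $C \geq \frac15 \log q - \log 2$ and $\Ct = 0$. See Theorems \ref{thm:converse} and \ref{thm:example}.
\item Additive metrics: if an AVC fails a single-letter condition that we call balance, then $\Ca = \Cr$. If it is balanced, then an arbitrarily small enlargement of the jammer's options gives $\Ca = 0$. See Theorem \ref{thm:additive}.
\item Block metrics: for every AVC, metrics on blocks of $k$ letters attain $C$ for some finite $k$. No single $k$ works for all AVCs with three inputs, two outputs and two states. See Proposition \ref{prop:block} and Theorem \ref{thm:block}.
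\end{itemize}

The idea of the converse is this. Suppose that $x$ is sent while the jammer imitates another codeword $x'$. Arrange the counts of the triples $(x_i, x'_i, y_i)$ in a three-way table. Symmetrizability means that the jammer can make this table look the same whichever of the two words was sent. A rule of the form (\ref{eqn:alpha}) sees only two margins of the table. We find channels on which the jammer can always match these margins, although it cannot match the whole table.

\subsection{Related Works}

Surveys of AVCs and their decoders are given in \cite{ln98, dey24}. The attack in which the jammer imitates a random codeword is the standard way to prove that a symmetrizable AVC has zero capacity \cite{ericson85, cn88}. Our converses start from this attack. What is new is the matching of margins alone, the randomization that makes it effective against arbitrary scores, and the construction of nonsymmetrizable channels to which it applies.

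The balance condition is closely related to the conditions of Dobrushin and Stambler \cite{ds75} and of Csisz\'ar and Narayan \cite{cn89}, who used them for achievability. The achievability part of Theorem \ref{thm:additive} combines such a condition with the metric decoding of \cite{stiglitz66} and the elimination technique of \cite{ahlswede78}. The metric is selected through the generalized mutual information (GMI) \cite{merhav94, scarlett20}. Metrics whose scale varies with side information, optimized through the GMI, appear in \cite{weingarten04, wang20}. Here a change of scale lets a short prefix outweigh the rest of the block.

Converse results in mismatched decoding, including those for type-dependent metrics \cite{somekh15}, concern a given channel and a given metric; see \cite{scarlett20}. In our problem the designer is free to choose the metric.

Section \ref{sec:model} sets up the model. Section \ref{sec:type} proves the converse for type-based rules, and Section \ref{sec:additive} treats additive metrics. Section \ref{sec:cases} constructs the channels that separate these rules from capacity, and Section \ref{sec:conclusion} lists what is left open.

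\section{System Model}
\label{sec:model}

All alphabets are finite and logarithms are natural. We write $\cP(\cY)$ for the set of distributions on $\cY$, and $\|\cdot\|$ for the maximum norm. We put $p = |\cX|$ and $q = |\cY| \geq 2$, and let $\upsilon$ be the uniform distribution on $\cY$.

An AVC is a stochastic matrix $W(y|x,s)$ with input $x \in \cX$, state $s \in \cS$ and output $y \in \cY$, used memorylessly. There are no input or state constraints. A code consists of words $x(1), \ldots, x(M) \in \cX^n$ and a decoder. Its error probability is
\begin{equation}
e = \max_{s \in \cS^n} \frac{1}{M} \sum_{m=1}^M \Pr\big[\widehat{m} \neq m \,\big|\, x(m), s\big].
\end{equation}
A rate $R$ is achievable if there are codes with $\liminf \frac1n \log M \geq R$ and $e \to 0$. The capacity $C$ is the supremum of achievable rates.

Let $\cW$ be the convex hull of the channels $W(\cdot|\cdot,s)$, $s \in \cS$. Randomizing the state independently of the message cannot raise the error probability above $e$. In lower bounds on $e$, the jammer may therefore draw a random sequence of channels from $\cW$ and use the $i$-th one at time $i$. We identify the AVC with $\cW$.

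An \emph{attack} is a family $V = (V_b)_{b \in \cX}$ of channels in $\cW$. The jammer uses $V_b$ where the word it imitates has the letter $b$. The AVC is \emph{symmetrizable} if some attack satisfies $V_b(\cdot|a) = V_a(\cdot|b)$ for all $a, b \in \cX$. We use the following result of \cite{cn88}: $C = 0$ if $\cW$ is symmetrizable, and otherwise
\begin{equation}
\label{eqn:cn}
C = \Cr = \max_{P \in \cP(\cX)} \min_{U \in \cW} I(P, U) > 0,
\end{equation}
where $I(P,U)$ is the mutual information of the channel $U$ with input distribution $P$.

For $\kappa \in (0,1]$, let $\cW^\kappa$ consist of the channels $(1-\kappa) U + \kappa G$, where $U \in \cW$ and $G$ is any channel from $\cX$ to $\cY$. This is again a finite AVC. Its states are the pairs $(s,g)$ with $g : \cX \to \cY$, and with probability $\kappa$ the output is replaced by $g(x)$.

A \emph{type-based rule with $L$ segments} consists of labels $t_1, \ldots, t_n \in \{1, \ldots, L\}$ and real functions $\alpha_1, \ldots, \alpha_M$. Let $N(x,y)$ be the array that counts the occurrences of each value of $(t_i, x_i, y_i)$. The decoder returns $m$ if
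\begin{equation}
\alpha_m\big(N(x(m), y)\big) > \alpha_j\big(N(x(j), y)\big) \quad \text{for all } j \neq m,
\end{equation}
and declares an error if there is no such $m$. The labels and functions may depend in any way on $n$, the codebook and the channel. Only the order of the scores matters, so infinite scores are covered. So is breaking ties in a fixed order, because $\alpha_m$ may depend on $m$. The rule (\ref{eqn:alpha}) is a special case with $L = 1$.

The rule is \emph{additive} if the score of $x$ is $\sum_i d_{t_i}(x_i, y_i)$, where the metrics $d_1, \ldots, d_L : \cX \times \cY \to \mathbb{R}$ do not depend on $n$. In the definitions of $\Ct$ and $\Ca$, the number $L$ is arbitrary but does not grow with $n$.

\section{A Converse for Type-Based Rules}
\label{sec:type}

\subsection{Marginal Symmetrizability}

Let $Q$ be a nonnegative matrix on $\cX \times \cX$. Two attacks $V$ and $V'$ are \emph{matched at $Q$} if
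\begin{equation}
\label{eqn:matched}
\begin{aligned}
\sum_{b} Q_{ab} \big[V_b(\cdot|a) - V'_a(\cdot|b)\big] &= 0 \quad \text{for all } a, \\
\sum_{a} Q_{ab} \big[V_b(\cdot|a) - V'_a(\cdot|b)\big] &= 0 \quad \text{for all } b.
\end{aligned}
\end{equation}
To interpret this, let $Q$ be the joint type of $x$ and $x'$. In one experiment, $x$ is sent and the jammer imitates $x'$ using $V$. In the other, $x'$ is sent and the jammer imitates $x$ using $V'$. Condition (\ref{eqn:matched}) says that the expected joint types of $(x,y)$ and of $(x',y)$ are the same in the two experiments.

We call $\cW$ \emph{marginally symmetrizable} if for every $Q$ some pair of attacks is matched at $Q$. Symmetrizable channels have this property. Section \ref{sec:cases} shows that some others have it too.

\subsection{A Constant Lower Bound on the Error Probability}

Equality of expected types is not enough to defeat an arbitrary score, which may react to a change of one count. The jammer also does not know $Q$, since it does not know the transmitted word. Both difficulties are resolved by drawing the attack uniformly at random.

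\begin{thm}
\label{thm:converse}
Let $\cW$ be marginally symmetrizable, let $\kappa \in (0,1]$, and let $L \geq 1$. There is a constant $c = c(p,q,\kappa,L) > 0$ such that, on the AVC $\cW^\kappa$, every code of any length with $M \geq 2$ codewords has $e \geq c$ under every type-based rule with $L$ segments.
\end{thm}

\textit{Proof:} Put $r = \kappa/q$. For $U \in \cW$, let $\tilde{U}(\cdot|a) = (1-\kappa) U(\cdot|a) + \kappa \upsilon$. All entries of $\tilde{U}$ are at least $r$. Every channel within distance $r$ of $\tilde{U}$ lies in $\cW^\kappa$, because it equals $(1-\kappa)U + \kappa G$ with $G$ within distance $1/q$ of $\upsilon$. The map $U \mapsto \tilde{U}$ preserves (\ref{eqn:matched}).

\emph{Step 1: the attack.} The jammer draws a uniform message $J$. Independently for each label $t$ and letter $b$, it draws a channel $U_{t,b}$ from the normalized Lebesgue measure on $\cW^\kappa$. At time $i$ it uses $U_{t_i, x_i(J)}$.

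For $m \neq j$, let $e(m|j)$ be the probability that the score of $m$ is at most that of $j$, given that $m$ is sent and $J = j$. Then $e \geq M^{-2} \sum_{m \neq j} e(m|j)$. It suffices to prove that
\begin{equation}
\label{eqn:pair}
e(m|j) + e(j|m) \geq c_0 > 0
\end{equation}
with $c_0$ depending only on $p,q,\kappa,L$, since this gives $e \geq c_0 (M-1)/(2M) \geq c_0/4$.

Fix $m \neq j$ and put $x = x(m)$, $x' = x(j)$. A \emph{cell} is a triple $\sigma = (t,a,b)$. Its size $n_\sigma$ is the number of times $i$ with $(t_i, x_i, x'_i) = \sigma$. An output $y$ determines a \emph{table} $K = (K_\sigma)$, where the vector $K_\sigma$ counts the output letters in cell $\sigma$. Let $\cT$ be the set of all tables with these cell sizes. The two scores depend on $K$ only through the margins $\sum_b K_{tab}$ and $\sum_a K_{tab}$.

Let $P_1$ be the law of $K$ when $m$ is sent and $J = j$, and let $P_2$ be its law when $j$ is sent and $J = m$. Given the channels $U_{t,b}$, the vectors $K_\sigma$ are independent multinomials. Their parameters are $\pi_{tab} = U_{t,b}(\cdot|a)$ under $P_1$, and $\pi_{tab} = U_{t,a}(\cdot|b)$ under $P_2$.

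\emph{Step 2: an integer shift that preserves the margins.} For $E \subseteq \cX^2$, consider the real arrays $D_{ab}(y)$ that vanish for $(a,b) \notin E$ and satisfy
\begin{equation}
\label{eqn:lattice}
\sum_y D_{ab}(y) = 0, \qquad \sum_b D_{ab}(y) = 0, \qquad \sum_a D_{ab}(y) = 0 .
\end{equation}
They form a vector space with a basis of integer arrays. Hence there is $B = B(p,q)$ such that, for every $E$, each array in the space is within distance $B$ of an integer array in the space.

Let $n_0 = \max\{8q/r^2,\, 4B/r\}$. Call a cell \emph{large} if $n_\sigma \geq n_0$, and \emph{small} otherwise. For each $t$, let $Q^t_{ab} = n_{tab}$ on large cells and $Q^t_{ab} = 0$ on small cells. Choose attacks $(V_{t,b})_b$ and $(V'_{t,a})_a$ in $\cW$ that are matched at $Q^t$, and put
\begin{equation}
\pi^1_{tab} = \tilde{V}_{t,b}(\cdot|a), \qquad \pi^2_{tab} = \tilde{V}'_{t,a}(\cdot|b).
\end{equation}
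For each $t$, the array $Q^t_{ab}(\pi^2_{tab} - \pi^1_{tab})$ satisfies (\ref{eqn:lattice}). Rounding these arrays gives an integer array $D = (D_\sigma)$ that vanishes on small cells, satisfies (\ref{eqn:lattice}) for each $t$, and obeys
\begin{equation}
\label{eqn:round}
\big\| D_\sigma / n_\sigma - (\pi^2_\sigma - \pi^1_\sigma) \big\| \leq B/n_0 \leq r/4
\end{equation}
on large cells.

Let $\cT_0$ be the set of tables with $\|K_\sigma/n_\sigma - \pi^1_\sigma\| \leq r/4$ on every large cell. For $K \in \cT_0$, (\ref{eqn:round}) gives $\|(K+D)_\sigma/n_\sigma - \pi^2_\sigma\| \leq r/2$ on large cells. The entries of $\pi^2_\sigma$ are at least $r$, so $K + D$ is nonnegative. Thus $K+D$ is a table, and it has the same margins as $K$.

The set $\cT_0$ contains a constant fraction of all tables. Indeed, in a large cell we may choose each of the first $q-1$ counts within $n_\sigma r/(4q)$ of the corresponding entry of $n_\sigma \pi^1_\sigma$. There are at least $n_\sigma r/(4q)$ choices for each count, and every such choice extends to an admissible $K_\sigma$. The cell has at most $(2n_\sigma)^{q-1}$ count vectors in all. Therefore
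\begin{equation}
\label{eqn:fraction}
|\cT_0| \geq c_1 |\cT|, \qquad c_1 = \big(r/(8q)\big)^{(q-1)Lp^2}.
\end{equation}

\emph{Step 3: pointwise lower bounds.} Let $\mu$ be the law under which the $\pi_\sigma$ are independent and uniform on $\cP(\cY)$. By the Dirichlet integral, if $\pi \sim \mu$ then $K$ is uniform on $\cT$. Given $K$, the $\pi_\sigma$ are then independent with the Dirichlet laws $\mathrm{Dir}(K_\sigma + \mathbf{1})$.

For $l = 1, 2$, the law of $\pi$ under $P_l$ is $\mu$ conditioned on a subset. This subset contains every $\pi$ with $\|\pi_\sigma - \pi^l_\sigma\| \leq r$ for all $\sigma$. The density with respect to $\mu$ is at least $1$ on it, so for every table $K$,
\begin{equation}
\label{eqn:bayes}
P_l(K) \geq \frac{1}{|\cT|} \prod_\sigma \Pr\Big[ \big\| \mathrm{Dir}(K_\sigma + \mathbf{1}) - \pi^l_\sigma \big\| \leq r \Big].
\end{equation}

Consider a large cell with $\|K_\sigma/n_\sigma - \pi^l_\sigma\| \leq r/2$. The mean of the Dirichlet law is within $q/n_\sigma \leq r/4$ of $K_\sigma/n_\sigma$, and each coordinate has variance at most $1/(4n_\sigma)$. By Chebyshev's inequality, the factor in (\ref{eqn:bayes}) is at least $1 - 4q/(n_0 r^2) \geq 1/2$.

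For small cells only finitely many Dirichlet laws occur, and each has full support on $\cP(\cY)$. Fix a finite $r/2$-net of $\cP(\cY)$. Every ball of radius $r$ centered in $\cP(\cY)$ contains a ball of radius $r/2$ around a net point. Hence the factor is bounded below by a positive constant depending only on $q, r, n_0$.

We conclude that, for some $c_2 = c_2(p,q,\kappa,L) > 0$,
\begin{equation}
P_1(K) \geq \frac{c_2}{|\cT|} \quad \text{and} \quad P_2(K+D) \geq \frac{c_2}{|\cT|} \qquad \text{for all } K \in \cT_0 .
\end{equation}

\emph{Step 4: comparison of the scores.} Let $K \in \cT_0$. The scores of $m$ and $j$ are the same at $K$ as at $K + D$. If the score of $m$ is at most that of $j$, then $K$ contributes $P_1(K)$ to $e(m|j)$. Otherwise $K+D$ contributes $P_2(K+D)$ to $e(j|m)$. The map $K \mapsto K+D$ is injective, so summing over $\cT_0$ and using (\ref{eqn:fraction}) gives (\ref{eqn:pair}) with $c_0 = c_1 c_2$. $\square$

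The argument does not apply to the decoder of \cite{cn88}. That decoder inspects the whole table, and can tell $K$ from $K + D$.

\section{Decoding with Additive Metrics}
\label{sec:additive}

\subsection{A Single-Letter Dichotomy}

For $P \in \cP(\cX)$ and an attack $V$, define
\begin{equation}
F_{P,V}(a,y) = P(a) \sum_b P(b) \big[ V_b(y|a) - V_a(y|b) \big].
\end{equation}
We call $\cW$ \emph{balanced} if for every $P$ some attack has $F_{P,V} = 0$. Equivalently, $V$ is matched with itself at $P \times P$. If $V$ and $V'$ are matched at a symmetric matrix, then so are $V'$ and $V$, and hence $(V+V')/2$ is matched with itself. Thus
\begin{equation}
\text{symmetrizable} \;\Longrightarrow\; \text{marginally symmetrizable} \;\Longrightarrow\; \text{balanced}.
\end{equation}

For a metric $d$, write $d_a = d(a,\cdot)$. The mean advantage of the transmitted letter over the imitated letter is
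\begin{equation}
\label{eqn:gamma}
\Gamma(P,d,V) = \sum_{a,b} P(a) P(b) \sum_y V_b(y|a) \big[d_a(y) - d_b(y)\big] = \sum_{a,y} d(a,y) F_{P,V}(a,y).
\end{equation}

\begin{thm}
\label{thm:additive}
(a) If $\cW$ is not balanced, then $\Ca(\cW) = C(\cW) = \Cr(\cW)$, and two segments suffice.

(b) If $\cW$ is balanced, then $\Ca(\cW^\kappa) = 0$ for every $\kappa \in (0,1]$.

Consequently, $\lim_{\kappa \downarrow 0} \Ca(\cW^\kappa)$ is $0$ if $\cW$ is balanced, and is $\Cr(\cW)$ otherwise.
\end{thm}

The two parts are proved in the next two subsections. For binary inputs, taking $P$ uniform shows that a balanced AVC is symmetrizable. Part (a) then gives $\Ca = C$ for every binary-input AVC, so an example with $\Ct < C$ needs at least three inputs.

\subsection{Achievability}

\textit{Proof of Theorem \ref{thm:additive}(a):} By (\ref{eqn:cn}), $C = \Cr > 0$. Fix $0 < R < \Cr$ and $\beta > 0$. We send one of $n^2$ keys in a prefix of length $\ell = \lceil \beta n \rceil$. The key selects a codebook of length $n$.

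\emph{Step 1: the prefix metric.} Choose $P$ such that the compact convex set $\{F_{P,V} : V \text{ an attack}\}$ does not contain $0$. By separation and (\ref{eqn:gamma}), there are $\gamma > 0$ and a metric $d_1$ with $\|d_1\| \leq 1/2$ such that
\begin{equation}
\label{eqn:separation}
\Gamma(P, d_1, V) \geq 4\gamma \quad \text{for every attack } V.
\end{equation}
Put
\begin{equation}
h(a,b,s) = \sum_y W(y|a,s)\big[d_1(a,y) - d_1(b,y)\big], \qquad \psi(b) = \min_s \sum_a P(a) h(a,b,s).
\end{equation}
Both functions take values in $[-1,1]$, and (\ref{eqn:separation}) says that $\sum_b P(b) \psi(b) \geq 4\gamma$.

\emph{Step 2: the prefix code.} Draw $w(1), \ldots, w(n^2) \in \cX^\ell$ with independent letters of law $P$, and put $\rho = e^{-\gamma^2 \ell/2}$. Call a word $w$ \emph{good} if $\sum_i \psi(w_i) \geq 3\gamma\ell$. By Hoeffding's inequality, all the words are good with probability at least $1 - n^2\rho$.

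Fix $s \in \cS^\ell$. Say that $w'$ \emph{threatens} $w$ if $\sum_i h(w_i, w'_i, s_i) < 2\gamma\ell$. Again by Hoeffding's inequality, a fixed good word threatens a random word with probability at most $\rho$. Given $w(1), \ldots, w(j-1)$, the word $w(j)$ is therefore threatened by an earlier good word with probability at most $n^2\rho$. By successive conditioning and a union bound, the probability that at least $\nu$ words are so threatened is at most $(n^4\rho)^\nu$. The same holds with the order of the words reversed.

Choose a constant $\nu$ with $\nu\gamma^2/2 > \log|\cS|$, and take a union bound over $s$. For large $n$, we obtain a prefix code in which, for every $s$, at most $2\nu$ words are threatened by another word. Suppose that an unthreatened word is sent. Applying Hoeffding's inequality to the channel noise, its $d_1$-score exceeds that of every other word by at least $\gamma\ell$, with probability at least $1 - n^2\rho$.

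\emph{Step 3: the main codebooks.} Let $P^*$ attain the maximum in (\ref{eqn:cn}), and consider the GMI functional
\begin{equation}
\mathcal{I}(d,U) = \sum_{a,y} P^*(a) U(y|a) \log \frac{e^{d(a,y)}}{\sum_b P^*(b) e^{d(b,y)}}.
\end{equation}
It is concave in $d$ and linear in $U$. It tends to $I(P^*,U)$ for $d = \log(U + \xi)$ as $\xi \downarrow 0$. Since $\cW$ is compact and convex, the minimax theorem \cite{sion58} gives $\sup_d \min_{U \in \cW} \mathcal{I}(d,U) \geq \Cr$.

Choose $d_2$ and $\tau > 0$ with $\mathcal{I}(d_2, U) \geq R + 2\tau$ for all $U \in \cW$. After subtracting a function of $y$, we may assume that $\sum_a P^*(a) e^{d_2(a,y)} = 1$ for all $y$.

Draw $\lceil e^{nR} \rceil$ words of length $n$ with independent letters of law $P^*$. Uniformly in the state sequence, the transmitted word has $d_2$-score above $n(R+\tau)$ with probability tending to one. By Markov's inequality, each other word reaches this score with probability at most $e^{-n(R+\tau)}$. The mean error probability is thus at most some $\epsilon_n \to 0$, for every state sequence.

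Now draw $n^2$ such codebooks independently. For a fixed state sequence, the average of their error probabilities exceeds $\epsilon_n + n^{-1/4}$ with probability at most $e^{-2n^{3/2}}$. A union bound over $\cS^n$ yields codebooks for which this happens for no state sequence.

\emph{Step 4: a single score.} Encode the pair $(j,m)$ as $w(j)$ followed by word $m$ of codebook $j$. Use the metric $\Lambda d_1$ on the prefix and $d_2$ on the rest, where $\Lambda\gamma\beta > 2\|d_2\|$. When the prefix has margin $\gamma\ell$, every candidate with a wrong key loses, whatever its score on the last $n$ letters. Candidates with the right key are ranked by $d_2$. Hence
\begin{equation}
e \leq 2\nu/n^2 + n^2\rho + \epsilon_n + n^{-1/4} \to 0 .
\end{equation}
The rate tends to $R/(1+\beta)$, and intermediate block lengths are obtained by padding. Letting $\beta \downarrow 0$ and $R \uparrow \Cr$ proves part (a).

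For small $\kappa$, the left side of (\ref{eqn:separation}) stays positive on $\cW^\kappa$, so $\cW^\kappa$ is not balanced. Also $\Cr(\cW^\kappa) \to \Cr(\cW)$, by uniform continuity of mutual information. This gives the limit stated in the theorem for unbalanced channels. $\square$

\subsection{Converse}

For a real function $f$, let $\osc f = \max f - \min f$. We isolate the following criterion because it is used again in Section \ref{subsec:case-block}.

\begin{prop}
\label{prop:criterion}
Suppose there is $c > 0$ such that, for every $P$ and every metric $d$, some attack satisfies
\begin{equation}
\label{eqn:criterion}
\Gamma(P,d,V) \leq -c \sum_{a,b} P(a) P(b) \, \osc(d_a - d_b).
\end{equation}
Then $\Ca = 0$.
\end{prop}

\textit{Proof:} Fix metrics $d_1, \ldots, d_L$ and a sequence of codes with $e \to 0$. Let $P_i$ be the distribution of the $i$-th letter of a uniformly chosen codeword. The jammer draws a uniform codeword $X'$. At time $i$ it imitates $X'$, using the attack that (\ref{eqn:criterion}) provides for $P_i$ and $d_{t_i}$.

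Let $X$ be the transmitted word, and let $Z$ be its score minus the score of $X'$. Since $X$ and $X'$ are independent,
\begin{equation}
\mathbf{E}[Z] \leq -c \, \mathbf{E}[\Omega], \qquad \Omega = \sum_i \osc\big(d_{t_i}(X_i,\cdot) - d_{t_i}(X'_i,\cdot)\big).
\end{equation}
We have $|Z| = O(n)$ uniformly, and $Z < 0$ causes an error. Thus $\mathbf{E}[Z] \geq -O(n) \, e$, and so $\mathbf{E}[\Omega] = o(n)$.

Call two letters equivalent at time $i$ if their metrics $d_{t_i}$ differ by a constant independent of $y$. Let $[x]$ be the word of equivalence classes of $x$. Only finitely many oscillations occur, so the mean Hamming distance between $[X]$ and $[X']$ is $o(n)$. By Markov's inequality, at least half of the messages have their class word in a single Hamming ball of radius $o(n)$. This ball contains $e^{o(n)}$ class words.

Two codewords with the same class word have scores that differ by a constant independent of the output. Among all messages with a given class word, at most one is therefore ever decoded. It follows that $e \geq 1/2 - e^{o(n)}/M$, and hence $M \leq e^{o(n)}$. $\square$

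\textit{Proof of Theorem \ref{thm:additive}(b):} Given $P$ and $d$, take an attack $V$ in $\cW$ with $F_{P,V} = 0$, so that $\Gamma(P,d,V) = 0$. Let $G_b$ be a deterministic channel that maps each $a$ to a minimizer of $d_a - d_b$. Note that
\begin{equation}
\min(d_a - d_b) + \min(d_b - d_a) = -\osc(d_a - d_b).
\end{equation}
The attack $(1-\kappa) V_b + \kappa G_b$ in $\cW^\kappa$ therefore satisfies (\ref{eqn:criterion}) with $c = \kappa/2$. Proposition \ref{prop:criterion} applies. $\square$

\subsection{Metrics on Blocks}

Let $\cW_k$ be the AVC formed by $k$ uses of $W$, with alphabets $\cX^k$, $\cS^k$ and $\cY^k$. An additive rule for $\cW_k$ sums metrics over consecutive blocks of $k$ letters.

\begin{prop}
\label{prop:block}
For every AVC there is a finite $k$ with $\Ca(\cW_k) = k\, C(\cW)$.
\end{prop}

\textit{Proof:} Clearly $\Ca(\cW_k) \leq k\, C(\cW)$, so we may assume that $C(\cW) > 0$. Take a code of some length $k$ with $M \geq 3$ and $e \leq 1/5$, under any decoder. Let $P$ be the distribution of its transmitted word. Put $d(a,y) = 1$ if the decoder maps $y$ to a message with codeword $a$, and $d(a,y) = 0$ otherwise.

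If $\nu$ messages share a codeword, then $e \geq (\nu-1)/M$. Hence $\sum_a P(a)^2 \leq \max_a P(a) \leq e + 1/M$. Under any attack on $\cW_k$, the transmitted word scores $1$ with probability at least $1 - e$. The imitated word scores $1$ only if there is an error or the two words coincide. Thus
\begin{equation}
\Gamma(P,d,V) \geq 1 - 3e - 1/M > 0,
\end{equation}
and $\cW_k$ is not balanced.

Theorem \ref{thm:additive}(a) gives $\Ca(\cW_k) = \Cr(\cW_k)$. Finally, let the $k$ inputs be independent with the optimal distribution in (\ref{eqn:cn}). For every channel in $\cW_k$ we have $I(X^k;Y^k) \geq \sum_i I(X_i;Y_i)$, and each marginal channel lies in $\cW$. Hence $\Cr(\cW_k) \geq k\,\Cr(\cW)$. $\square$

\section{Case Studies}
\label{sec:cases}

\subsection{Perturbed Overwriting Channels}

In an overwriting channel, the jammer proposes an output letter, and with a fixed probability $\beta \leq 1/2$ the transmitter replaces it. Such a channel is symmetrizable. A small perturbation can destroy symmetrizability, but the next result shows that marginal symmetrizability survives, uniformly in $Q$.

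\begin{prop}
\label{prop:overwrite}
Let $\cS = \cY$, and suppose that
\begin{equation}
\label{eqn:overwrite}
W(y|x,s) = (1-\beta) \mathbf{1}[y = s] + \beta \rho_x(y) + E_x(y|s),
\end{equation}
where $0 \leq \beta \leq 1/4$, $\rho_x \in \cP(\cY)$ and $|E_x(y|s)| \leq \eta = 1/(8pq)$. Then $\cW$ is marginally symmetrizable. If $\beta = 0$, the matched attacks can be chosen so that each of their channels gives every state probability at least $1/(3q)$.
\end{prop}

\textit{Proof:} Fix $Q$. We begin with a fact about electrical networks. Form the bipartite graph with left vertices $a \in \cX$, right vertices $b \in \cX$, and an edge wherever $Q_{ab} > 0$. Choose a root in each component. Given real numbers $f_{ab}$, minimize
\begin{equation}
\sum_{a,b} Q_{ab} (\phi_b - \phi'_a - f_{ab})^2
\end{equation}
over potentials $\phi'_a$, $\phi_b$ that vanish at the roots. The minimizer is unique and linear in $f$. The objective is unchanged by adding a constant on a component, so the first-order conditions hold at all vertices, roots included. They say that the currents $I_{ab} = Q_{ab}(\phi_b - \phi'_a - f_{ab})$ have zero row sums and zero column sums.

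We claim that
\begin{equation}
\label{eqn:network}
\|\phi\|, \; \|\phi'\| \leq 2p \|f\| .
\end{equation}
Order the potentials in one component, and suppose that two consecutive values differ by more than $\|f\|$. Let $H$ be the set of vertices above this gap. Subtracting the row sums in $H$ from the column sums in $H$ gives
\begin{equation}
\sum_{a \notin H,\, b \in H} I_{ab} \; - \sum_{a \in H,\, b \notin H} I_{ab} = 0 .
\end{equation}
Every edge in the first sum has $I_{ab} > 0$, and every edge in the second has $I_{ab} < 0$. By connectedness there is at least one such edge, which is a contradiction. A component has at most $2p$ vertices, so (\ref{eqn:network}) follows.

Now let $\theta = \beta/(1-\beta) \leq 1/3$. We seek attacks $V$ and $V'$ with state distributions
\begin{equation}
u_b = (1-\theta)\upsilon + \theta\rho_b + \phi_b, \qquad u'_a = (1-\theta)\upsilon + \theta\rho_a + \phi'_a .
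\end{equation}
Here $\phi_b$ and $\phi'_a$ are vectors in $\mathbb{R}^{\cY}$ with zero sum and norm at most $2/(3q)$. These conditions define a compact convex set $\Phi$, on which $u_b$ and $u'_a$ are probability distributions. Substituting in (\ref{eqn:overwrite}), the terms in $\rho_a$ and $\rho_b$ cancel, and
\begin{equation}
\label{eqn:residual}
V_b(\cdot|a) - V'_a(\cdot|b) = (1-\beta)(\phi_b - \phi'_a - f_{ab}), \qquad f_{ab} = \frac{E_b u'_a - E_a u_b}{1-\beta},
\end{equation}
where $E_a u = \sum_s E_a(\cdot|s) u(s)$. Each vector $f_{ab}$ has zero sum and norm at most $8\eta/3$.

Given a point of $\Phi$, compute $f$ from (\ref{eqn:residual}), and solve the network problem separately for each output letter. By linearity, the resulting potential vectors have zero sum. By (\ref{eqn:network}), their norm is at most $16p\eta/3 = 2/(3q)$. This defines a continuous map from $\Phi$ to itself, which has a fixed point by Brouwer's theorem.

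At a fixed point, (\ref{eqn:residual}) and the vanishing of the row and column sums of the currents give (\ref{eqn:matched}). If $\beta = 0$, all entries of $u_b$ and $u'_a$ are at least $1/q - 2/(3q) = 1/(3q)$. $\square$

\subsection{Positive Capacity without Type-Based Decoding}

For $q \geq 2$ and $0 < \delta \leq \epsilon < 1$, define the AVC $\cW(q,\epsilon,\delta)$ with $\cS = \cY = \{1, \ldots, q\}$ and $\cX = \{0, 1, \ldots, q\}$ as follows.
\begin{itemize}
\item On input $a \geq 1$, the output is $a$ with probability $\epsilon$, and is the state otherwise.
\item On input $0$, the output is $1$ with probability $\epsilon - \delta$, and is the state otherwise.
\end{itemize}
Thus the input $0$ is a slightly weaker copy of the input $1$.

This AVC is not symmetrizable. For an attack $V$, put $G_{ab} = V_b(2|a) - V_a(2|b)$. Let $v_b$ be the probability of state $2$ under $V_b$, and let $\lambda = 1 - \epsilon$. Then
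\begin{equation}
\begin{aligned}
G_{01} &= (\lambda+\delta) v_1 - \lambda v_0, \\
G_{12} &= \lambda v_2 - \lambda v_1 - \epsilon, \\
G_{20} &= \lambda v_0 + \epsilon - (\lambda+\delta) v_2 .
\end{aligned}
\end{equation}
Hence every attack satisfies
\begin{equation}
\label{eqn:cycle}
G_{01} + (1 + \delta/\lambda)\, G_{12} + G_{20} = -\epsilon\delta/\lambda \neq 0,
\end{equation}
whereas a symmetrizing attack would make all the $G_{ab}$ zero.

\begin{thm}
\label{thm:example}
Let $q \geq 2$, $\delta = 1/(8q(q+1))$, $\kappa = \delta/12$ and $\cW = \cW(q, 1/4, \delta)$. Then
\begin{equation}
C(\cW^\kappa) > 0, \qquad C(\cW^\kappa) \geq \tfrac15 \log q - \log 2, \qquad \Ct(\cW^\kappa) = 0 .
\end{equation}
More precisely, for each $L$ there is $c(q,L) > 0$ such that every code on $\cW^\kappa$ with at least two codewords has $e \geq c(q,L)$ under every type-based rule with $L$ segments.
\end{thm}

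\textit{Proof:} The channel $\cW$ has the form (\ref{eqn:overwrite}) with $\beta = 1/4$. For $a \geq 1$, $\rho_a$ is the point mass at $a$ and $E_a = 0$. For the remaining input, $\rho_0 = \rho_1$ and
\begin{equation}
E_0(y|s) = \delta\big(\mathbf{1}[y=s] - \mathbf{1}[y=1]\big).
\end{equation}
Since $\delta = 1/(8pq)$, Proposition \ref{prop:overwrite} and Theorem \ref{thm:converse} give the lower bound on $e$.

Suppose that $\cW^\kappa$ were symmetrizable. The $\cW$-component of a symmetrizing attack would satisfy $|G_{ab}| \leq \kappa/(1-\kappa)$. As $\epsilon/\lambda = 1/3$ and $\delta/\lambda \leq 1/3$, (\ref{eqn:cycle}) would give $\delta \leq 10\kappa/(1-\kappa)$. This is false for $\kappa = \delta/12$. By (\ref{eqn:cn}), $C(\cW^\kappa) = \Cr(\cW^\kappa) > 0$.

Finally, take the input uniform on $\{1, \ldots, q\}$. Under every channel in $\cW^\kappa$, the output equals the input with probability at least $(1-\kappa)/4 \geq 1/5$. Fano's inequality gives mutual information at least $\frac15 \log q - \log 2$. $\square$

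For $q = 2$, the example has three inputs, two outputs and sixteen states, with $\delta = 1/48$ and $\kappa = 1/576$. It does not depend on a delicate choice of parameters. Enlarging an AVC can only increase error probabilities, so $C > 0$ and $\Ct = 0$ hold for every AVC that contains $\cW^{\kappa/2}$ and is contained in $\cW^\kappa$.

\subsection{No Fixed Block Length Suffices}
\label{subsec:case-block}

Taking $q = 2$ and $\delta = \epsilon$ gives a particularly simple channel. The jammer writes a bit. The transmitter either abstains or tries to overwrite it with a bit of its choice, succeeding with probability $\epsilon$. No enlargement of the state set is needed in the next result.

\begin{thm}
\label{thm:block}
Let $k \geq 1$, $\epsilon = 1/(8k\,6^k)$ and $\cW = \cW(2,\epsilon,\epsilon)$. Then $C(\cW) > 0$, but $\Ca(\cW_j) = 0$ for every $j \leq k$.
\end{thm}

\textit{Proof:} Positivity of $C$ follows from (\ref{eqn:cycle}) and (\ref{eqn:cn}). Fix $j \leq k$, and let $p = 3^j$ and $q = 2^j$ denote the alphabet sizes of $\cW_j$. Its output differs from its state with probability at most $j\epsilon \leq 1/(8pq)$. It therefore has the form (\ref{eqn:overwrite}) with $\beta = 0$. We verify (\ref{eqn:criterion}) for $\cW_j$.

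Fix $P$ and $d$. Average the two attacks that Proposition \ref{prop:overwrite} provides for $Q = P \times P$. The result has $\Gamma = 0$, and its state distributions $u_b$ have all entries at least $1/(3q)$.

For any attack, $\Gamma = \sum_b P(b) \sum_s u_b(s) g_b(s)$, where, with $\bar{d} = \sum_a P(a) d_a$,
\begin{equation}
\label{eqn:gb}
g_b(s) = \bar{d}(s) - d_b(s) + \sum_a P(a) \sum_y E_a(y|s)\big[d_a(y) - d_b(y)\big].
\end{equation}
In each $u_b$, move mass $1/(3q)$ from a maximizer of $g_b$ to a minimizer. The new attack has
\begin{equation}
\Gamma = -\frac{1}{3q} \sum_b P(b) \, \osc\, g_b .
\end{equation}

Let $\omega = \sum_{a,b} P(a)P(b) \, \osc(d_a - d_b)$. By the triangle inequality, $\sum_b P(b) \, \osc(\bar{d} - d_b) \geq \omega/2$. Each $E_a(\cdot|s)$ has zero sum and $\ell_1$-norm at most $q\eta \leq 1/8$. The last term of (\ref{eqn:gb}) thus has oscillation at most $\frac18 \sum_a P(a) \, \osc(d_a - d_b)$.

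Consequently $\sum_b P(b) \, \osc\, g_b \geq 3\omega/8$, and $\Gamma \leq -\omega/(8q)$. Proposition \ref{prop:criterion} now gives $\Ca(\cW_j) = 0$. $\square$

\section{Conclusion}
\label{sec:conclusion}

Scoring each codeword by its joint type with the output does not attain the deterministic-code capacity of every AVC. The failure can be total, it occurs with three inputs and two outputs, and no choice of code or score repairs it. On these channels a decoder must use more information, for example the joint types of pairs of codewords with the output, or statistics of longer blocks. For additive metrics, the balance condition separates complete success from complete failure, up to an arbitrarily small enlargement of the channel.

Three questions are not settled here. First, we do not determine $\Ct$ for channels that are balanced but not marginally symmetrizable. Second, Theorem \ref{thm:additive}(b) requires $\kappa > 0$, so $\Ca$ of a balanced channel itself is not determined in general. Third, Theorem \ref{thm:additive}(a) uses two segments, and we do not know when a single time-invariant metric attains the same rate.

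\end{document}
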